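\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb,amsmath}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[equation]{Remark}

\newcommand{\sss}{\par\medskip\refstepcounter{equation}\noindent{\bfseries(\theequation)}\ }
\newcommand{\announce}[2]{\par\medskip\noindent{\bf #1.} {\em #2}\par\medskip}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Car}{\mathcal{C}}
\newcommand{\unit}{(\mathrm{unit})}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\lct}{lct}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Spec}{Spec}

\begin{document}
\title[Poles of maximal order without the MMP]{Poles of maximal order without the Minimal Model Program}
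\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Nicaise and Xu, conjectured by Veys, that a pole of maximal order of a motivic or topological zeta function equals minus the log canonical threshold. The proof consists of reducing modulo a prime and applying the Cartier operator once. The same computation shows that the pole has the form $-1/N$. We also derive the general geometric theorem of Nicaise and Xu, for strata of any dimension, directly from the degeneration of the logarithmic Hodge--de Rham spectral sequence.
\end{abstract}

\maketitle

\section{Introduction}

\sss Let $f$ be a non-constant regular function on a smooth variety $X$ of dimension $n$ over a field of characteristic zero, and let $x$ be a closed point with $f(x)=0$. On a log resolution $h:Y\to X$, each component $E_i$ of the divisor of $f$ has a multiplicity $N_i$, a log discrepancy $\nu_i$ and a \emph{weight} $w_i=\nu_i/N_i$. The smallest weight occurring over $x$ is the log canonical threshold $\lct_x(f)$. The poles of the motivic zeta function $Z_{f,x}(s)$ of Denef and Loeser are among the numbers $-w_i$, and have order at most $n$.

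Veys conjectured that only the largest pole of the topological zeta function can have order $n$ \cite[0.2]{LV}. This was shown for $n=2$ in \cite{Ve} and for non-degenerate polynomials in \cite{LV}. Nicaise and Xu settled the conjecture in the following stronger form \cite[Thm.~3.5]{NX}.

\announce{Theorem \ref{thm-poles} (abridged)}{A pole of order $n$ of the motivic, naive motivic or topological zeta function of $f$ at $x$ is equal to $-\lct_x(f)$, and has the form $-1/N$ with $N$ a positive integer.}

\sss They obtained it from a geometric result \cite[Thm.~2.4]{NX}, which holds for any effective $\Q$-divisor $\Delta$ in place of $\Div(f)$ and for any point $x$.

\announce{Corollary \ref{cor-NX}}{Let $C$ be a connected component of an intersection of divisors $E_j$ that all have the same weight $w$. If $C\cap h^{-1}(x)$ is non-empty and meets none of the remaining $E_i$, then $w=\lct_x(X,\Delta)$.}

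\noindent Their proof runs a Minimal Model Program (MMP) over $X$, which terminates by \cite{BCHM}. It uses a theorem of Ambro on log canonical centers to follow $C$ through the flips and contractions, and ends with the negativity lemma. The assertion about $-1/N$ is a separate result of Laeremans and Veys \cite[Thm.~3.2]{LV}. We know of no other published proof; recent work such as \cite{BBNV,Es} quotes or adapts this one.

\sss We prove both statements in full, by constructing a regular function $g$ on $X$ that is a unit at $x$ and vanishes along every $E_i$ of weight less than $w$. No such $E_i$ can then meet $h^{-1}(x)$.

For the theorem on poles, $C$ is a point. In this case $g$ is given by a formula in characteristic $p$, namely $g\omega=\Car(f^r\omega)$, where $\omega$ is a volume form and $\Car$ is the Cartier operator. Its two properties are read off from power series expansions, and no cohomology is involved. For general $C$, we replace the multivalued form $\omega/f^w$ by a logarithmic form with the same residue, and $g$ is the trace of their ratio. Apart from resolution of singularities, the one substantial input there is Deligne's degeneration theorem.

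\sss The ingredients have the following origins. The Cartier computation at a normal crossing point goes back to the splitting criteria of Mehta and Ramanathan \cite{MR} and of Lakshmibai, Mehta and Parameswaran \cite{LMP}. The estimate that follows it is the argument by which Hara and Watanabe showed that $F$-pure pairs are log canonical \cite{HW}. Fujino and Takagi \cite{FT} used minimal strata to prove $F$-purity of singularities already known to be log canonical. In characteristic zero, Esterov \cite[\S1.1]{Es} used the non-zero residue at a point of maximal intersection to produce a monodromy eigencycle.

Our use of Deligne's theorem is the one behind the injectivity theorems of Esnault and Viehweg \cite[\S5]{EV}, Ambro \cite{Am} and Fujino \cite{Fu}. The closest earlier argument is Ambro's proof that the non-log canonical locus of a proper log Calabi--Yau pair, if non-empty, meets every log canonical center \cite[Thm.~6.3]{Am}. Our Theorem \ref{thm-localmin} is a local counterpart of that result. It is also a form of log canonical inversion of adjunction, which is due to Kawakita for divisors \cite{Ka} and was proved by the MMP for arbitrary centers in \cite{Ha,FH}. What we contribute is the short route from these ideas to the two statements above.

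\sss Section \ref{sec-point} treats the case where $C$ is a point, and Section \ref{sec-poles} deduces Veys's conjecture. Section \ref{sec-general}, which does not depend on those proofs, treats strata of arbitrary dimension. We do not discuss the further results of \cite{NX} on collapses of skeleta and on Calabi--Yau degenerations.

\section{Intersection points with equal weights}\label{sec-point}

\sss\label{sss-setup} Let $k$ be a field of characteristic zero, $X$ a connected smooth $k$-variety of dimension $n$, and $\Delta$ an effective $\Q$-divisor on $X$. Fix a log resolution $h:Y\to X$ of $(X,\Delta)$ that is an isomorphism outside $\Delta$. Denote by $E_i$, $i\in I$, the components of $h^*\Delta$, and put
$$h^*\Delta=\sum_{i\in I}N_iE_i,\qquad K_{Y/X}=\sum_{i\in I}(\nu_i-1)E_i,\qquad w_i=\frac{\nu_i}{N_i}.$$
For any point $x$ in the support of $\Delta$, closed or not, we have
$$\lct_x(X,\Delta)=\min\{w_i\mid x\in h(E_i)\}.$$
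Functions and forms keep their names when they are pulled back.

\sss We recall the Cartier operator; see \cite[\S1.3]{BK}. On a smooth $n$-dimensional variety over an algebraically closed field of characteristic $p$, it is an additive endomorphism $\Car$ of the sheaf of regular $n$-forms. In any local coordinates $z_1,\ldots,z_n$ at a closed point, it acts on expansions by
\begin{equation}\label{eq-cartier}
\Car\Big(\sum_{\mu\in\Z_{>0}^n}u_\mu\,z^\mu\,\frac{dz}{z}\Big)=\sum_{\mu\in\Z_{>0}^n}u_{p\mu}^{1/p}\,z^\mu\,\frac{dz}{z},
\qquad \frac{dz}{z}=\frac{dz_1}{z_1}\wedge\cdots\wedge\frac{dz_n}{z_n}.
\end{equation}
It commutes with pullback by a birational morphism of smooth varieties, since this can be checked on a dense open set.

\begin{theorem}\label{thm-point}
Assume that $\Delta$ has integer coefficients. Let $y\in Y$ lie on $n$ distinct components $E_1,\ldots,E_n$ of the same weight $w$, and set $x=h(y)$. Then $w=\lct_x(X,\Delta)$, and $1/w$ is an integer.
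\end{theorem}

\begin{proof}
Write $w=a/b$ in lowest terms. Then $(\nu_j,N_j)=(ac_j,bc_j)$ for $j=1,\ldots,n$, with $c=(c_1,\ldots,c_n)\in\Z_{>0}^n$. Fix $i\in I$ with $x\in h(E_i)$. We must show that $a=1$ and $w_i\geq 1/b$.

\smallskip
\emph{Reduction modulo $p$.} After shrinking $X$, we have $\Delta=\Div(f)$ and a nowhere vanishing $n$-form $\omega$ on $X$. After extending $k$ and passing to components, we may assume that $k$ is algebraically closed. Choose a closed point $y'\in E_i$ above $x$. In suitable local coordinates $z$ at $y$ and $t$ at $y'$,
\begin{equation}\label{eq-monomial}
\begin{aligned}
f&=\unit\,z^{bc}, &\qquad \omega&=\unit\,z^{ac}\,\frac{dz}{z} &\qquad&\text{at }y,\\
f&=\unit\,t^{\beta}, & \omega&=\unit\,t^{\beta'}\,\frac{dt}{t} &&\text{at }y',
\end{aligned}
\end{equation}
where $\beta_1=N_i$ and $\beta'_1=\nu_i$.

All these data are defined over a finitely generated subring $A$ of $k$. After we invert an element of $A$, the following remain true on every geometric fiber over $\Spec A$: the map $h$ is a birational morphism of smooth varieties, $\omega$ vanishes nowhere on $X$, $h(y)=h(y')=x$, and \eqref{eq-monomial} holds. Every sufficiently large prime is the characteristic of such a fiber. By Dirichlet's theorem on primes in arithmetic progressions, we may therefore assume that $k$ is algebraically closed of characteristic
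$$p=a+rb,\qquad r\in\Z_{>0}.$$
Define a regular function $g$ on $X$ by
$$\Car(f^r\omega)=g\,\omega.$$

\emph{At the point $y$.} We have $f^r\omega=\unit\,z^{pc}\,dz/z$. By \eqref{eq-cartier}, it follows that $g\omega=\unit\,z^{c}\,dz/z$, that is,
$$g=\unit\,z^{(1-a)c}.$$
As $g$ is regular, this forces $a=1$. So $g$ is a unit at $y$, hence at $x$, hence at $y'$.

\smallskip
\emph{At the point $y'$.} In the expansion of $f^r\omega$ with respect to $dt/t$, all exponents of $t_1$ are at least $rN_i+\nu_i$. By \eqref{eq-cartier}, those in the expansion of $g\omega$ are at least $(rN_i+\nu_i)/p$. Since $g$ is a unit, the exponent $\nu_i$ occurs in the latter expansion. Thus $p\nu_i\geq rN_i+\nu_i$, and
$$w_i\geq\frac{r}{p-1}=\frac1b.\qedhere$$
\end{proof}

\begin{remark}
It matters here that the stratum is a point. If $f$ is the equation of the cone over a smooth plane cubic and $h$ is the blow-up of the vertex, then two components of weight $1$ meet along the cubic. In that case $g(0)^p$ is the Hasse invariant of the cubic, which can vanish. For this reason we use Hodge theory in Section \ref{sec-general}.
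\end{remark}

\section{Poles of zeta functions}\label{sec-poles}

\sss\label{sss-formulas} Let $f$ be a non-constant regular function on $X$, let $x$ be a closed zero of $f$, and take $\Delta=\Div(f)$ in \eqref{sss-setup}. For $\emptyset\neq J\subset I$, let $S_J$ be the locus of points of $h^{-1}(x)$ that lie on $E_j$ exactly when $j\in J$. The motivic, naive motivic and topological zeta functions of $f$ at $x$ satisfy the formulas of Denef and Loeser \cite[\S3.3, \S3.4]{DL}:
\begin{align*}
Z_{f,x}(s)&=\sum_{J}(\LL-1)^{|J|-1}[\widetilde S_J]\prod_{j\in J}\frac{\LL^{-\nu_j-N_js}}{1-\LL^{-\nu_j-N_js}},\\
Z^{\mathrm{naive}}_{f,x}(s)&=\sum_{J}(\LL-1)^{|J|}[S_J]\prod_{j\in J}\frac{\LL^{-\nu_j-N_js}}{1-\LL^{-\nu_j-N_js}},\\
Z^{\mathrm{top}}_{f,x}(s)&=\sum_{J}\chi(S_J)\prod_{j\in J}\frac{1}{\nu_j+N_js}.
\end{align*}
The first two are power series in $\LL^{-s}$ over the Grothendieck ring of varieties over the residue field of $x$, localized at the class $\LL$ of the affine line. For $Z_{f,x}(s)$ the varieties carry an action of the group $\hat\mu$ of roots of unity, and $\widetilde S_J$ is a finite \'etale cover of $S_J$. The symbol $\chi$ denotes the Euler characteristic.

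\sss\label{sss-order} We use the notion of pole from \cite[Rem.~3.7]{NX}. A series has order at most $e$ at $s_0\in\Q$ if it is a linear combination, with coefficients polynomial in $\LL^{-s}$, of products of factors $(1-\LL^{a-bs})^{-1}$ with $(a,b)\in\Z\times\Z_{>0}$, where each product has at most $e$ factors with $a/b=s_0$. The order of the pole at $s_0$ is the least such $e$.

\begin{theorem}\label{thm-poles}
Set $\lambda=\lct_x(f)$, and let $m$ be the largest number of components $E_i$ of weight $\lambda$ passing through one point of $h^{-1}(x)$.
\begin{enumerate}
\item The largest pole of $Z_{f,x}(s)$ and of $Z^{\mathrm{naive}}_{f,x}(s)$ is $-\lambda$, and it has order $m$. If $m=n$, the same holds for $Z^{\mathrm{top}}_{f,x}(s)$.
\item If one of the three zeta functions has a pole of order $n$ at $s_0$, then $s_0=-\lambda$, $m=n$, and $s_0=-1/N$ for a positive integer $N$.
\end{enumerate}
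\end{theorem}

\begin{proof}
For $w\in\Q$, let $m(w)\leq n$ be the largest number of components of weight $w$ through one point of $h^{-1}(x)$. By \eqref{sss-formulas}, each zeta function has order at most $m(w)$ at $-w$. A pole of order $n$ at $s_0$ therefore gives $m(-s_0)=n$, and (2) follows from Theorem \ref{thm-point}.

Since $m(w)=0$ for $w<\lambda$, it remains to bound the order at $-\lambda$ from below. As in \cite{NX}, we forget the group action and take Poincar\'e polynomials. This is a ring morphism to $\Z[u,u^{-1}]$ that sends $\LL$ to $u^2$, and the class of a non-empty variety to a polynomial with positive leading coefficient \cite[\S8]{Ni}. Evaluate at a real number $u>1$ so large that all non-empty $S_J$ and $\widetilde S_J$ get positive values.

Each motivic formula then becomes a sum of real functions that are positive for $s>-\lambda$. As $s$ decreases to $-\lambda$, one of them grows like $(s+\lambda)^{-m}$. A series of order at most $m-1$ in the sense of \eqref{sss-order} would instead specialize to a function that is $O((s+\lambda)^{1-m})$. So the order is $m$.

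Finally, let $m=n$. The coefficient of $(s+\lambda)^{-n}$ in $Z^{\mathrm{top}}_{f,x}(s)$ is the sum of the numbers $\chi(S_J)/\prod_{j\in J}N_j$, over the sets $J$ of $n$ indices of weight $\lambda$. These $S_J$ are finite and not all empty, so the coefficient is positive.
\end{proof}

\sss The number $-\lct_x(f)$ is a root of the Bernstein polynomial of $f$ \cite[10.6]{Ko}. Hence so is every pole of order $n$.

\section{Intersections of arbitrary dimension}\label{sec-general}

\sss We return to the setting of \eqref{sss-setup}, with $\Delta$ an effective $\Q$-divisor and $x$ any point of $X$. We will show that a local minimum of the weight on the dual graph over $x$ is a global minimum.

\begin{theorem}\label{thm-localmin}
Let $E_0$ be a component of $h^*\Delta$ with $x\in h(E_0)$. Assume that $w_i\geq w_0$ for every $E_i$ that meets $E_0\cap h^{-1}(x)$. Then $w_0=\lct_x(X,\Delta)$.
\end{theorem}

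\begin{cor}[{\cite[Thm.~2.4]{NX}}]\label{cor-NX}
Let $\emptyset\neq J\subset I$, and let $C$ be a connected component of $\bigcap_{j\in J}E_j$. Assume that $C\cap h^{-1}(x)$ is non-empty and is disjoint from every $E_i$ with $i\notin J$. If $w_j=w$ for all $j\in J$, then $w=\lct_x(X,\Delta)$.
\end{cor}

\begin{proof}
Blow up $C$; if $|J|=1$, this changes nothing. The inverse image $E_0$ of $C$ has weight $\sum_{j\in J}\nu_j/\sum_{j\in J}N_j=w$. Any other component that meets it over $x$ is the strict transform of some $E_j$ with $j\in J$. So Theorem \ref{thm-localmin} applies.
\end{proof}

\sss\label{sss-deligne} We use the following theorem of Deligne \cite[3.2.2, 3.2.13(ii)]{De}. Let $W$ be a smooth projective complex variety and $D$ a reduced divisor with strict normal crossings. Then restriction to $W\setminus D$ identifies the hypercohomology of $\Omega^\bullet_W(\log D)$ with $H^*(W\setminus D,\C)$, and the spectral sequence
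$$E_1^{pq}=H^q(W,\Omega^p_W(\log D))\ \Longrightarrow\ H^{p+q}(W\setminus D,\C)$$
degenerates at $E_1$.

\begin{lemma}\label{lem-residue}
Let $W$ be a smooth projective $k$-variety of dimension $n$, and let $F+D$ be a reduced divisor on $W$ with strict normal crossings. Let $\theta$ be a rational $n$-form that is regular outside $F+D$ and has at most simple poles in a neighborhood of $F$. Then there is a form $\eta\in H^0(W,\Omega^n_W(F+D))$ such that $\theta-\eta$ has no pole along any component of $F$.
\end{lemma}

\begin{proof}
We first check that the restriction map
\begin{equation}\label{eq-restrict}
H^1(W,\Omega^n_W(D))\longrightarrow H^1(W\setminus D,\Omega^n_W)
\end{equation}
is injective. By flat base change we may assume for this that $k=\C$. The sheaf $\Omega^n_W(D)$ is the last term of $\Omega^\bullet_W(\log D)$, so by \eqref{sss-deligne} the map $H^1(W,\Omega^n_W(D))\to H^{n+1}(W\setminus D,\C)$ is injective. That map factors through \eqref{eq-restrict}.

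Now consider the exact sequence
$$0\to\Omega^n_W(D)\to\Omega^n_W(F+D)\to\mathcal Q\to0.$$
The sheaf $\mathcal Q$ is supported on $F$, so $\theta$ defines a global section of $\mathcal Q$. The obstruction to lifting this section lies in $H^1(W,\Omega^n_W(D))$. It is killed by \eqref{eq-restrict}, because $\theta$ is a lift over $W\setminus D$. Hence it is zero, and we take for $\eta$ a global lift.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-localmin}]
Set $w=w_0$. Scaling $\Delta$, we may assume that it has integer coefficients. Remove from $X$ the closed sets $h(E_0\cap E_i)$ with $w_i<w$, none of which contains $x$. Shrinking further, we may assume that $X$ is closed in $\A^M$, that $\Delta=\Div(f)$, and that $X$ carries a nowhere vanishing $n$-form $\omega$. For each prime divisor $E$ on $Y$, put
$$\alpha(E)=1+\ord_E\omega-w\ord_Ef.$$
Thus $\alpha(E_i)=\nu_i-wN_i$, and $\alpha(E)=1$ for all other $E$. We have $\alpha(E_0)=0$, and $\alpha(E)\geq0$ whenever $E$ meets $E_0$. We must show that $\alpha(E_i)\geq 0$ whenever $x\in h(E_i)$.

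\smallskip
\emph{Step 1: the form $\omega/f^w$.} Let $L$ be a finite extension of $k(X)$ containing a value of the fractional power $f^w$, and set $\theta=\omega/f^w$. By resolution of singularities, $L$ has a smooth projective model $W$ such that
\begin{itemize}
\item the rational map $\sigma:W\dashrightarrow\PP^M$ is a morphism;
\item the rational map from $V=\sigma^{-1}(X)$ to $Y$ is a morphism $\pi$;
\item the complement of $\sigma^{-1}(X\setminus\Delta)$ is a strict normal crossings divisor.
\end{itemize}
Write this divisor as $B+F+D$. Here $B=W\setminus V$ is the inverse image of the hyperplane at infinity, $F$ consists of the components that dominate $E_0$, and $D$ is the rest. If a prime divisor $E'$ on $V$ dominates a prime divisor $E$ on $Y$ with ramification index $e$, then the Hurwitz formula gives
\begin{equation}\label{eq-hurwitz}
1+\ord_{E'}\theta=e\,\alpha(E).
\end{equation}

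The form $\theta$ is regular on $V\setminus(F+D)$. We claim that it has at most simple poles along the components of $F+D$ that meet $F$. Such a component meets $F$ inside $V$, because $B+F+D$ has normal crossings. Near a point of $E_0$, write $\theta=\varphi\,\xi$ with $\varphi\in L$ and $\xi$ a generator of $\Omega^n_Y(\sum E_i)$. Since $\alpha\geq0$ on the divisors through that point, a positive power of $\varphi$ is regular there. So $\varphi$ is regular on the inverse image in $V$ of a neighborhood of the point. The claim follows because logarithmic forms pull back to logarithmic forms.

\smallskip
\emph{Step 2: a logarithmic form with the same residue.} Let $P$ be a general polynomial of large degree on $\A^M$, viewed as a rational function on $W$, and let $H$ be its divisor of zeros. By Bertini's theorem, $B+F+D+H$ is reduced with strict normal crossings. Since the degree is large, $\theta/P$ has no pole along $B$. Apply Lemma \ref{lem-residue} to the form $\theta/P$ and the divisors $F$ and $D+H$, and multiply the result by $P$. We obtain a form
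$$\eta\in H^0(V,\Omega^n_V(F+D))$$
such that $\theta-\eta$ has no pole along $F$.

Set $\gamma=\eta/\theta\in L$. For $E'$, $E$ and $e$ as in \eqref{eq-hurwitz}, we get
$$\frac1e\ord_{E'}\gamma\geq-\alpha(E),$$
and the inequality is strict if $E$ is not one of the $E_i$. If $E=E_0$, then $\theta$ has a pole along $E'$ and $\theta-\eta$ has none, so $\ord_{E'}(\gamma-1)>0$.

\smallskip
\emph{Step 3: the trace.} Put $g=\Tr_{L/k(X)}(\gamma)/[L:k(X)]$. As $\pi$ is proper and generically finite, the valuations $e^{-1}\ord_{E'}$ are all the extensions of $\ord_E$ to $L$. A trace is a sum of conjugates, so the bounds of Step 2 pass to $g$:
\begin{equation}\label{eq-bounds}
\ord_Eg\geq-\alpha(E),\qquad\ord_{E_0}(g-1)>0,
\end{equation}
where again the first inequality is strict if $E$ is not one of the $E_i$.

If $E_i$ is not $h$-exceptional, then $\alpha(E_i)=1-wN_i<1$. Hence $g$ has order greater than $-1$ along every prime divisor of $X$, which means that $g$ is regular on $X$. By \eqref{eq-bounds} it equals $1$ on $h(E_0)$, so it is a unit at $x$. For every $E_i$ with $x\in h(E_i)$ we conclude that $0=\ord_{E_i}g\geq-\alpha(E_i)$.
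\end{proof}

\end{document}
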